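\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\To}{\Rightarrow}
\newcommand{\Fus}{\mathop{\mbox{\Large$*$}}}
\newcommand{\Par}{\mathop{\mbox{\large$+$}}}
\newcommand{\bang}[1]{\mathord{!}^{#1}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tP}{\tilde{\Pi}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\rl}[3]{\dfrac{#1}{#2}\,{\scriptstyle(#3)}}

\title{Craig Interpolation for Semi-analytic Calculi:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
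Akbar Tabatabai and Jalali proved that every strong semi-analytic sequent calculus has interpolation, so that its logic has the Craig Interpolation Property, CIP. Their proof distinguishes the kind of calculus, the form of each axiom and rule, and the position of the main formulas. We prove the full theorem by an induction with two cases, one modal and one not. The same argument serves single-conclusion and multi-conclusion calculi, with or without the constants $\top$ and $\bot$. It also removes the restriction on axioms in the language without these constants, and it admits rules with several main formulas.
\end{abstract}

\section{Introduction}

Universal proof theory asks what can be deduced about a logic from the shape of its proof rules. If all calculi of some shape yield a property that few logics have, then few logics have a calculus of that shape. Iemhoff \cite{Iemhoff} carried out this plan with uniform interpolation as the property. Akbar Tabatabai and Jalali \cite{AJ} did so with the Craig Interpolation Property (CIP), for the much wider class of \emph{semi-analytic} calculi over substructural and multimodal bases. Their main theorem \cite[Theorem 5.7]{AJ} says that a semi-analytic calculus extending the basic substructural calculus has interpolation for every partition of a provable sequent.

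The proof in \cite{AJ} follows Maehara \cite{Maehara} and builds an interpolant for each configuration separately. It has ten cases for single-conclusion axioms, four for single-conclusion rules and four for multi-conclusion rules. The multi-conclusion axioms and right rules are left as analogous. The recent survey \cite{GJK} states the result with a reference to that work, and we know of no other proof.

In this paper, we keep Maehara's induction and remove this case analysis, in three steps.

$\bullet$ \emph{The interpolant may stand on either side of the sequent arrow.} The two parts of a partition then become interchangeable, even in a single-conclusion calculus. So we may always assume that the second part contains a main formula.

$\bullet$ \emph{The interpolant of a conclusion is not computed rule by rule.} We replace the first part of each context by a formula in the shared variables and apply the rule again. The whole first part has now become a multiset in the shared variables. One lemma, which does not mention the rule, turns this multiset into a formula.

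$\bullet$ \emph{Axioms are treated as rules.} Their contexts occur in no premise, and such contexts are handled by substituting $1$ for the atoms. This makes $\top$ and $\bot$ unnecessary.

\noindent All axioms and all non-modal rules then fall under one case.

Several ingredients come from earlier work. Signed formulas are familiar from Smullyan \cite{Smullyan}, and Lamarche \cite{Lamarche} uses polarities to write intuitionistic linear sequents on one side. The symmetry of a partition is standard in one-sided classical calculi; for interpolation in linear logic, see \cite{Roorda,Saurin}. Lyon, Tiu, Gor\'e and Clouston \cite{LTGC} use sets of sequents as interpolants, related to their duals by cut. Interpolation for display calculi \cite{BG,DGPT} likewise replaces a substructure by a formula on whichever side it is displayed. Merging the interpolants of premises with a common context by $\wedge$ or $\vee$, and then reapplying the rule, is done in \cite{AJ}, and our modal case is the single-conclusion modal case of that paper. The contribution here is the reduction of all the other cases to one. No result from these papers is used in the proof.

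\section{Preliminaries}

Fix a language $\mathcal L$ with $\wedge,\vee,\to,*,0,1$ and a possibly empty family of unary modalities $\bang\alpha$. It is \emph{bounded} if it also has $\top$ and $\bot$, and \emph{unbounded} otherwise. We write $V(\cdot)$ for the set of atoms occurring in an expression. Put $\neg\phi=\phi\to0$ and $\phi+\psi=\neg(\neg\phi*\neg\psi)$. For a finite multiset $\Gamma$, the formulas $\Fus\Gamma$ and $\Par\Gamma$ join its members by $*$ and by $+$, with $\Fus\varnothing=1$ and $\Par\varnothing=0$. Commas denote multiset union.

A \emph{sequent} $S=(\Gamma\To\Delta)$ is a pair of finite multisets of formulas, and its \emph{interpretation} is $I(S)=\Fus\Gamma\to\Par\Delta$. A \emph{calculus} is a set of schematic rules, where axioms are rules without premises. An \emph{instance} of a rule arises by substituting $\mathcal L$-formulas for its atoms and finite multisets for its multiset variables $\tG,\tD,\dots$. A \emph{multi-conclusion} calculus uses all sequents. A \emph{single-conclusion} calculus uses only those with $|\Delta|\le1$, and only the instances made of them. In both kinds, substituting throughout a proof gives a proof, so the provable sequents are closed under substitution.

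A \emph{logic} is a set $L$ of formulas closed under substitution, modus ponens and adjunction (from $\phi$ and $\psi$ infer $\phi\wedge\psi$). A calculus $G$ is a \emph{calculus for} $L$ if it proves exactly those of its sequents $S$ with $I(S)\in L$.

\subsection{The basic calculi}

The multi-conclusion calculus $\mathbf{CFL_e}$ has the axioms $\phi\To\phi$, $(\,\To1)$ and $(0\To\,)$, and the following rules:
{\small
\begin{gather*}
\rl{\Gamma\To\Delta}{\Gamma,1\To\Delta}{1w}\qquad
\rl{\Gamma\To\Delta}{\Gamma\To0,\Delta}{0w}\qquad
\rl{\Gamma\To\phi,\Delta\quad\Sigma,\phi\To\Lambda}{\Gamma,\Sigma\To\Delta,\Lambda}{cut}\\[4pt]
\rl{\Gamma,\phi_i\To\Delta}{\Gamma,\phi_1\wedge\phi_2\To\Delta}{L\wedge}\qquad
\rl{\Gamma\To\phi,\Delta\quad\Gamma\To\psi,\Delta}{\Gamma\To\phi\wedge\psi,\Delta}{R\wedge}\\[4pt]
\rl{\Gamma,\phi\To\Delta\quad\Gamma,\psi\To\Delta}{\Gamma,\phi\vee\psi\To\Delta}{L\vee}\qquad
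\rl{\Gamma\To\phi_i,\Delta}{\Gamma\To\phi_1\vee\phi_2,\Delta}{R\vee}\\[4pt]
\rl{\Gamma,\phi,\psi\To\Delta}{\Gamma,\phi*\psi\To\Delta}{L*}\qquad
\rl{\Gamma\To\phi,\Delta\quad\Sigma\To\psi,\Lambda}{\Gamma,\Sigma\To\phi*\psi,\Delta,\Lambda}{R*}\\[4pt]
\rl{\Gamma\To\phi,\Delta\quad\Sigma,\psi\To\Lambda}{\Gamma,\Sigma,\phi\to\psi\To\Delta,\Lambda}{L\to}\qquad
\rl{\Gamma,\phi\To\psi,\Delta}{\Gamma\To\phi\to\psi,\Delta}{R\to}
\end{gather*}}%
Its single-conclusion instances form $\mathbf{FL_e}$. The logics $\mathsf{CFL_e}$ and $\mathsf{FL_e}$ consist of the formulas $\phi$, built from atoms by $\wedge,\vee,\to,*,0,1$, for which the respective calculus proves $\To\phi$.

\begin{dfn}
A single-conclusion (resp.\ multi-conclusion) calculus is \emph{strong} if its provable sequents are closed under all instances over $\mathcal L$ of the axioms and rules of $\mathbf{FL_e}$ (resp.\ $\mathbf{CFL_e}$).
\end{dfn}

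As in \cite{AJ}, cut is one of these rules. Over a bounded language, \cite{AJ} also requires the axioms for $\top$ and $\bot$, which we will not need.

\subsection{Signed formulas}

Fix a strong calculus $G$ of either kind. We write a sequent as a single multiset of \emph{signed formulas}: a \emph{negative} $\phi^-$ for each $\phi$ in the antecedent, and a \emph{positive} $\phi^+$ for each $\phi$ in the succedent. Lower-case Latin letters $a,c,d$ denote signed formulas, and $a^\perp$ is $a$ with its sign reversed. By $\vdash X$ we mean that $X$ is a sequent of $G$ and is provable in $G$. For both kinds of calculi, cut now reads:
\[
\text{if }\vdash X,a\text{ and }\vdash a^\perp,Y,\text{ then }\vdash X,Y.
\]
Call $X$ \emph{full} if $G$ is single-conclusion and $X$ has a positive member. Thus $X$ is full exactly when no positive formula can be added to it.

\begin{rem}\label{basic}
We recall how commas are turned into connectives. Let $Z=(\Gamma\To\Delta)$ be a sequent of $G$.
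\begin{itemize}
\item[$(i)$] $\vdash\Gamma\To\Fus\Gamma$, and $\Gamma$ may be replaced by $\Fus\Gamma$ in the antecedent of a provable sequent. Use $(R*)$ and $(L*)$, or $(\,\To1)$ and $(1w)$ if $\Gamma$ is empty.
\item[$(ii)$] $\vdash\Par\Delta\To\Delta$, and $\Delta$ may be replaced by $\Par\Delta$ in the succedent of a provable sequent, provided the result is a sequent of $G$. For empty $\Delta$ use $(0\To\,)$ and $(0w)$. If $|\Delta|\ge2$, then $G$ is multi-conclusion. There, a formula can cross the arrow as its negation, by $(0w)$ and $(R\to)$ or by $(L\to)$ with $(0\To\,)$. So $(R*)$ and $(L*)$ give the claim.
\item[$(iii)$] Consequently $\vdash I(Z)^-,Z$, by $(L\to)$. Also, if $\vdash X,Z$ and $X$ is not full, then $\vdash X,I(Z)^+$, by $(R\to)$.
\end{itemize}
\end{rem}

\section{Semi-analytic Calculi}

The following definitions are those of \cite{AJ}. Barred letters denote finite multisets of formulas, and the multiset variables displayed in a rule are pairwise distinct. The indices range over $1\le i\le n$, $1\le r\le k_i$, $1\le j\le m$ and $1\le s\le l_j$, and any of the upper bounds may be $0$.

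\begin{dfn}
The \emph{single-conclusion semi-analytic rules} have the forms
{\small\[
\frac{\{\tP_j,\bar\nu_{js}\To\bar\rho_{js}\}_{j,s}\qquad\{\tG_i,\bar\mu_{ir}\To\tD_i\}_{i,r}}{\tP_1,\dots,\tP_m,\tG_1,\dots,\tG_n,\mu\To\tD_1,\dots,\tD_n}
\qquad\quad
\frac{\{\tG_i,\bar\mu_{ir}\To\bar\nu_{ir}\}_{i,r}}{\tG_1,\dots,\tG_n\To\mu}
\]}%
with $|\bar\rho_{js}|\le1$ and $|\bar\nu_{ir}|\le1$. The \emph{multi-conclusion semi-analytic rules} have the forms
{\small\[
\frac{\{\tG_i,\bar\mu_{ir}\To\bar\nu_{ir},\tD_i\}_{i,r}}{\tG_1,\dots,\tG_n,\mu\To\tD_1,\dots,\tD_n}
\qquad\quad
\frac{\{\tG_i,\bar\mu_{ir}\To\bar\nu_{ir},\tD_i\}_{i,r}}{\tG_1,\dots,\tG_n\To\mu,\tD_1,\dots,\tD_n}
\]}%
In all four, every atom occurring in a premise must occur in the \emph{main formula} $\mu$. The \emph{focused axioms} have the forms
\[
\mu\To\mu\qquad\quad\To\bar\mu\qquad\quad\bar\mu\To\qquad\quad\tG,\bar\mu\To\tD\qquad\quad\tG\To\bar\mu,\tD
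\]
where all members of $\bar\mu$ have the same atoms. The last two are \emph{contextual}. The \emph{modal rules} have the form
\[
\frac{\tG_\alpha,\tG_{\beta_1},\dots,\tG_{\beta_k},\bang{\gamma_1}\tS_{\gamma_1},\dots,\bang{\gamma_m}\tS_{\gamma_m}\To\Delta}
{\bang\alpha\tG_\alpha,\bang{\beta_1}\tG_{\beta_1},\dots,\bang{\beta_k}\tG_{\beta_k},\bang{\gamma_1}\tS_{\gamma_1},\dots,\bang{\gamma_m}\tS_{\gamma_m}\To\bang\alpha\Delta}
\]
where $\Delta$ ranges over all single formulas (the rules $\mathsf{K(4)}$) or over all multisets of size at most one (the rules $\mathsf{D(4)}$). A calculus is \emph{semi-analytic} if it consists of focused axioms, semi-analytic rules of its own kind, and modal rules.
\end{dfn}

Over an unbounded language, \cite{AJ} excludes the contextual axioms. We allow them. The next lemma records all that we use about the non-modal rules.

\begin{lem}\label{form}
Every instance of a semi-analytic rule or a focused axiom can be written as
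\[
\frac{\{K_i,A_{ir}\mid 1\le i\le n,\ 1\le r\le k_i\}}{K_1,\dots,K_n,M}\tag{$\dagger$}
\]
with multisets of signed formulas $K_i$, $A_{ir}$ and $M$, in such a way that:
\begin{itemize}
\item[$(a)$] $V(A_{ir})\subseteq V(M)$ for all $i,r$, and $V(a)=V(M)$ for all $a\in M$;
\item[$(b)$] we get another instance of the same rule if we apply one substitution to $M$ and all $A_{ir}$, and replace each $K_i$ by any multiset with no more positive members than $K_i$.
\end{itemize}
\end{lem}

\begin{proof}
Each $K_i$ is the value of one context. A context is a pair $(\tG_i\To\tD_i)$, or an antecedent variable with no partner in the succedent, such as $\tP_j$. The multiset $A_{ir}$ is the rest of the premise, and $M$ is the rest of the conclusion. For a context-free axiom $n=0$, and for a contextual one $n=1$ and $k_1=0$. Condition $(a)$ holds for the schema by definition and is preserved by substitution. Condition $(b)$ holds because the multiset variables are distinct and can be assigned independently of each other and of the atoms. The bound on positive members ensures that a context without a succedent variable receives none, and that single-conclusion sequents stay single-conclusion.
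\end{proof}

\section{Craig Interpolation Property}

In this section, we prove the main theorem for calculi and then transfer it to logics.

\begin{dfn}\label{interp}
A logic $L$ has the \emph{CIP} if for each $\phi\to\psi\in L$ there is $\theta$ with $\phi\to\theta\in L$, $\theta\to\psi\in L$ and $V(\theta)\subseteq V(\phi)\cap V(\psi)$.

A multi-conclusion calculus \emph{has interpolation} if, whenever it proves $\Sigma,\Lambda\To\Theta,\Delta$, it proves $\Sigma\To\theta,\Theta$ and $\Lambda,\theta\To\Delta$ for some $\theta$ with $V(\theta)\subseteq V(\Sigma,\Theta)\cap V(\Lambda,\Delta)$. For a single-conclusion calculus the definition is the same with $\Theta=\varnothing$.
\end{dfn}

Let $G$ be strong. Say that $c$ \emph{separates $X$ from $Y$} if
\[
\vdash X,c\qquad\text{and}\qquad\vdash c^\perp,Y.
\]
If also $V(c)\subseteq V(X)\cap V(Y)$, call $c$ an \emph{interpolant} for $(X,Y)$. This notion is symmetric: $c$ is an interpolant for $(X,Y)$ iff $c^\perp$ is one for $(Y,X)$. For both kinds of calculi, Definition \ref{interp} asks for a positive interpolant whenever $\vdash X,Y$ and $X$ is not full.

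\begin{lem}\label{key}
Let $k\ge1$, and let $r$ range over $1,\dots,k$.
\begin{itemize}
\item[$(i)$] If $\vdash X,Z_r$ for all $r$, then a single $c$ with $V(c)\subseteq V(Z_1,\dots,Z_k)$ separates $X$ from every $Z_r$.
\item[$(ii)$] If $c_r$ separates $X$ from $Y_r$ for all $r$, then a single $c$ with $V(c)\subseteq V(c_1,\dots,c_k)$ separates $X$ from every $Y_r$.
\end{itemize}
In both parts, $c$ is positive unless $X$ is full.
\end{lem}

\begin{proof}
$(i)$ If $X$ is not full, take $c=\bigl(\bigwedge_r I(Z_r)\bigr)^+$. Remark \ref{basic}$(iii)$ gives $\vdash X,c$ by $(R\wedge)$, and $\vdash c^\perp,Z_r$ by $(L\wedge)$. If $X$ is full, each $Z_r$ has the form $(\Gamma_r\To\,)$, and we take $c=\bigl(\bigvee_r\Fus\Gamma_r\bigr)^-$. Remark \ref{basic}$(i)$ gives $\vdash X,c$ by $(L\vee)$, and $\vdash c^\perp,Z_r$ by $(R\vee)$.

$(ii)$ Apply $(i)$ with $Z_r=\{c_r\}$, and cut $\vdash c^\perp,c_r$ with $\vdash c_r^\perp,Y_r$.
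\end{proof}

\begin{thm}\label{main}
Every strong semi-analytic calculus, single-conclusion or multi-conclusion, has interpolation.
\end{thm}

\begin{proof}
We show that $(X,Y)$ has an interpolant whenever $\vdash X,Y$. This suffices, since Lemma \ref{key}$(ii)$ with $k=1$ makes the interpolant positive when $X$ is not full. We use induction on the proof of $X,Y$, for all partitions at once. By symmetry we may exchange $X$ and $Y$. Put $P=V(X)\cap V(Y)$.

\medskip\noindent
\emph{Case 1: the last inference has the form $(\dagger)$.} This includes the axioms. The partition splits each $K_i$ into $X_i,Y_i$ and splits $M$ into $M_X,M_Y$, so that
\[
X=X_1,\dots,X_n,M_X\qquad\text{and}\qquad Y=Y_1,\dots,Y_n,M_Y.
\]
If $M$ is nonempty, we may assume that $M_Y$ is nonempty. In any case, $(a)$ now gives $V(A_{ir})\subseteq V(M)\subseteq V(Y)$. In particular $V(M_X)\subseteq P$.

For each $i$ we find $c_i$, positive unless $X_i$ is full, such that
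\begin{equation}\label{ci}
V(c_i)\subseteq P,\qquad\vdash X_i,c_i,\qquad\vdash c_i^\perp,Y_i,A_{ir}\quad(1\le r\le k_i).
\end{equation}
If $k_i\ge1$, the induction hypothesis gives an interpolant for each pair $\bigl(X_i,\,(Y_i,A_{ir})\bigr)$. Its atoms lie in $P$, so Lemma \ref{key}$(ii)$ gives $c_i$. If $k_i=0$, substitute $1$ for every atom throughout the inference, except in $X_i$. By $(b)$ the result is an instance of the rule. Its premises are substitution instances of the old ones, as $K_i$ occurs in none of them, so they are provable. Hence $\vdash X_i,W$ for some $W$ without atoms, and Lemma \ref{key}$(i)$ gives $c_i$.

The formula $c_i^\perp$ is positive only if $X_i$ has a positive member. So $(b)$ lets us apply the rule with $c_i^\perp,Y_i$ in place of $K_i$. The premises are provable by \eqref{ci}, and we obtain
\[
\vdash Y,Z,\qquad\text{where }Z=c_1^\perp,\dots,c_n^\perp,M_X\text{ and }V(Z)\subseteq P.
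\]
By Lemma \ref{key}$(i)$, there is $d$ with $V(d)\subseteq P$, $\vdash Y,d$ and $\vdash d^\perp,Z$. Cutting the last sequent with $\vdash X_i,c_i$ for each $i$ gives $\vdash d^\perp,X$. Thus $d^\perp$ is an interpolant for $(X,Y)$.

\medskip\noindent
\emph{Case 2: the last inference is modal.} The conclusion has at most one positive member, so we may assume that $X=(\Sigma\To\,)$ and $Y=(\Lambda\To\bang\alpha\Delta)$. The premise is $\Sigma_0,\Lambda_0\To\Delta$, where $\Sigma_0$ and $\Lambda_0$ are $\Sigma$ and $\Lambda$ without the modalities that the rule adds. The induction hypothesis and Lemma \ref{key}$(ii)$ give $\theta$ with $V(\theta)\subseteq P$ such that $\Sigma_0\To\theta$ and $\theta,\Lambda_0\To\Delta$ are provable. Apply the same modal rule to both, placing $\theta$ in $\tG_\alpha$ in the second. This proves $\Sigma\To\bang\alpha\theta$ and $\bang\alpha\theta,\Lambda\To\bang\alpha\Delta$, so $(\bang\alpha\theta)^+$ is an interpolant.
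\end{proof}

\begin{rem}\label{extra}
Theorems 5.5 and 5.6 of \cite{AJ} also allow arbitrary further axioms whose instances are assumed to satisfy Definition \ref{interp}. Such axioms only add a base case to our induction, and it holds by that assumption. (If $X$ is full, exchange $X$ and $Y$ first.)
\end{rem}

It remains to pass to logics. For completeness, we include the routine verification that a calculus for a large enough logic is strong.

\begin{lem}\label{strong}
A single-conclusion (resp.\ multi-conclusion) calculus $G$ for a logic $L\supseteq\mathsf{FL_e}$ (resp.\ $L\supseteq\mathsf{CFL_e}$) is strong.
\end{lem}

\begin{proof}
Write $\vdash_0$ for provability in the corresponding basic calculus over $\mathcal L$, to which Remark \ref{basic} applies. If ${\vdash_0}\To\phi$, then $\phi\in L$, because $\phi$ is a substitution instance of a member of the basic logic. Take an instance of a basic rule, with premises $S_1,\dots,S_n$ $(n\le2)$ and conclusion $S$. We have $\vdash_0 I(S_j)^-,S_j$. Apply the rule to these sequents, carrying $I(S_j)$ in the context. For $(R\wedge)$ and $(L\vee)$, first use $(L\wedge)$ to replace each $I(S_j)$ by $I(S_1)\wedge I(S_2)$. By Remark \ref{basic}$(iii)$ and $(R\to)$, the logic $L$ then contains
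\[
I(S_1)\to(\cdots\to(I(S_n)\to I(S)))\qquad\text{or}\qquad I(S_1)\wedge I(S_2)\to I(S).
\]
If $G$ proves each $S_j$, then each $I(S_j)$ is in $L$. Adjunction and modus ponens give $I(S)\in L$, so $G$ proves $S$.
\end{proof}

\begin{cor}\label{cip}
If a logic $L\supseteq\mathsf{FL_e}$ has a single-conclusion semi-analytic calculus, or a logic $L\supseteq\mathsf{CFL_e}$ has a multi-conclusion one, then $L$ has the CIP.
\end{cor}

\begin{proof}
The calculus is strong by Lemma \ref{strong}. It proves $\phi\To\psi$ exactly when $\phi\to\psi\in L$. Apply Theorem \ref{main} with $\Sigma=\{\phi\}$, $\Delta=\{\psi\}$ and $\Lambda=\Theta=\varnothing$.
\end{proof}

The linear logics $\mathsf{IMALL}$ and $\mathsf{MALL}$ contain $\mathsf{FL_e}$ and $\mathsf{CFL_e}$, respectively. So Corollary \ref{cip} includes both the bounded and the unbounded part of \cite[Corollary 5.9]{AJ}.

\section{Applications}

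The applications in \cite[Section 6]{AJ} use the main theorem only through Corollary \ref{cip}, so they carry over unchanged. For example, Maksimova \cite{Maksimova} showed that exactly seven consistent superintuitionistic logics have the CIP. Reading $*,1,0$ as $\wedge,\top,\bot$, no other such logic has a single-conclusion semi-analytic calculus.

Since our proof uses the non-modal rules only through Lemma \ref{form}, it also gives a wider statement.

\begin{cor}
Let $G$ be a strong calculus. Suppose that each rule of $G$ is a modal rule, or has only instances of the form $(\dagger)$ satisfying $(a)$ and $(b)$. Then $G$ has interpolation.
\end{cor}

This admits rules with no main formula or with several, such as mix and expansion:
\[
\frac{\tG_1\To\tD_1\qquad\tG_2\To\tD_2}{\tG_1,\tG_2\To\tD_1,\tD_2}
\qquad\qquad
\frac{\tG,p\To\tD}{\tG,p,p\To\tD}
\]
Neither has the form of a semi-analytic rule.

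\section{Conclusion and future work}

Interpolation for semi-analytic calculi rests on two features of the non-modal rules: their contexts are free, and each main formula contains all the atoms that are not in a context. Once interpolants carry a sign, these two features support a single inductive step for all axioms and non-modal rules, in both kinds of calculi. A natural next question is whether the same symmetry shortens the proofs of uniform interpolation for terminating calculi, where one interpolant must serve all choices of the second part. Another is how much of the argument survives without exchange.

\begin{thebibliography}{99}
\small

\bibitem{AJ} A.~Akbar Tabatabai and R.~Jalali. Universal proof theory: Semi-analytic rules and Craig interpolation. \emph{Annals of Pure and Applied Logic}, 176(1):103509, 2025. arXiv:1808.06256.

\bibitem{BG} J.~Brotherston and R.~Gor\'e. Craig interpolation in displayable logics. In \emph{TABLEAUX 2011}, LNCS 6793, pages 88--103. Springer, 2011.

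\bibitem{DGPT} A.~De Domenico, G.~Greco, A.~Palmigiano, and A.~Tzimoulis. Modular constructive Lyndon interpolation for nondistributive logics. arXiv:2605.17161, 2026.

\bibitem{GJK} I.~van der Giessen, R.~Jalali, and R.~Kuznets. Interpolation in proof theory. arXiv:2602.16318, 2026.

\bibitem{Iemhoff} R.~Iemhoff. Uniform interpolation and the existence of sequent calculi. \emph{Annals of Pure and Applied Logic}, 170(11):102711, 2019.

\bibitem{Lamarche} F.~Lamarche. Proof nets for intuitionistic linear logic: Essential nets. Research report, INRIA, 2008.

\bibitem{LTGC} T.~Lyon, A.~Tiu, R.~Gor\'e, and R.~Clouston. Syntactic interpolation for tense logics and bi-intuitionistic logic via nested sequents. In \emph{CSL 2020}, LIPIcs 152, article 28, 2020.

\bibitem{Maehara} S.~Maehara. On the interpolation theorem of Craig (in Japanese). \emph{S\=ugaku}, 12:235--237, 1961.

\bibitem{Maksimova} L.~L.~Maksimova. Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras. \emph{Algebra and Logic}, 16:427--455, 1977.

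\bibitem{Roorda} D.~Roorda. Interpolation in fragments of classical linear logic. \emph{Journal of Symbolic Logic}, 59(2):419--444, 1994.

\bibitem{Saurin} A.~Saurin. Interpolation as cut-introduction: On the computational content of Craig-Lyndon interpolation. In \emph{FSCD 2025}, LIPIcs 337, pages 32:1--32:21, 2025.

\bibitem{Smullyan} R.~M.~Smullyan. \emph{First-Order Logic}. Springer, 1968.

\end{thebibliography}

\end{document}
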